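\documentclass[onecolumn,aps,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title{\sffamily\bfseries\large Distribution of threshold forces at the depinning transition:\\ all-order recursion and three-loop results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fluctuations of the threshold force of an elastic manifold driven quasi-statically through a random medium. Beyond its mean and variance, the distribution of this force has been known only to one loop. We prove exact sum rules for the pinned state and solve them by a recursion which gives the distribution to all orders in the disorder, without time integrals. We evaluate it to three loops. Using the functional renormalization group (FRG), we obtain every normalized cumulant in closed form, two orders in $\eps=4-d$ beyond the known result, together with the generating function and the amplitude of the large-force tail. We also give the complete two-loop correction for a finite sample with fixed center of mass.
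\end{abstract}

\maketitle

\section{Introduction}

Domain walls, contact lines, crack fronts and charge density waves are elastic objects pinned by impurities. At zero temperature they move only if the applied force exceeds a threshold, and the onset of motion is a critical phenomenon \cite{review}. Its field theory is the FRG, in which the coupling constant is the whole correlator $\Delta(u)$ of the random force \cite{nstl,nf}. This function develops a cusp at $u=0$, which is the origin of the threshold. The theory was extended to two loops in Ref.~\cite{lwc}, and to three loops by Semeikin and Wiese \cite{sw}.

In a finite sample the threshold is a random variable. Bolech and Rosso measured its distribution on a cylinder \cite{bolech}, where it depends on the aspect ratio (see also Ref.~\cite{kolton}). Fedorenko, Le Doussal and Wiese \cite{flw} computed all its cumulants to one loop at fixed center of mass, building on Ref.~\cite{lw03}, and showed that the normalized distribution is universal. They included part of the next order by dressing the vertices with an exponent $\psi=4\eps/9$. It was then recognized that the cleanest definition of the threshold is the force exerted by a slowly moving parabolic well \cite{lw07,rlw}. In that protocol the one-loop formula holds with massive propagators, and the case $d=0$ is solvable \cite{lw09}. The mean and the variance are now known to three loops \cite{sw}. To our knowledge no higher cumulant has been obtained beyond one loop. The difficulty is that the cusp puts sign functions of time differences into the dynamical diagrams, whose number grows quickly with the order of the cumulant.

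In the present paper we avoid these diagrams. The pinned configuration is a multi-parameter stopping point of the random forces, so it obeys exact martingale identities. We show that these identities determine the whole loop expansion, Eq.~(\ref{rec}), and we carry it out to three loops, Eq.~(\ref{Wunif}). For an interface of size $L$ in a well of curvature $m^2$, with $mL\gg1$, the threshold force $f$ then has normalized cumulants
\begin{equation}\label{main}
\gamma_n\equiv\frac{\langle f^n\rangle_c}{\langle f^2\rangle_c^{n/2}}
=\frac{(-1)^{n-1}}{2}\,\frac{(\eps-2\zeta)^{n/2}}{\cN^{\,n/2-1}}
\prod_{j=1}^{n-3}\Big[j+\frac{\eps-n(\eps-\zeta)}{2}\Big]
\Big[1+\chi\,n(n-2)\,\eps^2+O(\eps^3)\Big]
\end{equation}
for each $n\ge3$. Here $\zeta$ is the roughness exponent, and
\begin{equation}\label{consts}
\cN=N_d\,(mL)^d,\qquad N_d=\frac{2\Gamma(1+\eps/2)}{(4\pi)^{d/2}},\qquad
\chi=\frac{8\zeta_{\rm R}(3)}{27}-\frac1{18}-\frac{2\cC}{9}=0.17039\ldots,
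\end{equation}
with $\zeta_{\rm R}$ the Riemann function and $\cC=\mathrm{Cl}_2(\pi/3)/\sqrt3=0.585977\ldots$

Our tools come from first-passage theory. Hermite martingales are classical for a single diffusion \cite{shepp}, and so is optional sampling with several parameters \cite{kurtz}. Wald-type identities were used by Ball \cite{ball} and by Picard and Lef\`evre \cite{picard} to determine the final size of epidemics. Determinantal laws, related to Lagrange inversion, are known for multivariate first passage with independent increments \cite{chaumont}, and for avalanches in the Brownian force model \cite{thiery}. What we add is the solution for stationary forces with short-range correlations, for which loop corrections are present.

The paper is organized as follows. Section~\ref{s:model} defines the model and lists the FRG results that we use. In Section~\ref{s:dist} we derive the sum rules and the recursion, renormalize the three-loop result, and treat the ensemble of Ref.~\cite{flw}. Periodic systems are considered in Section~\ref{s:per}. Section~\ref{s:disc} discusses the status and the limits of the results. The integrals are collected in the Appendix.

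\section{Model and FRG description}\label{s:model}

We consider a periodic lattice of $L^d$ sites $x$, with the equation of motion
\begin{equation}
\eta\,\partial_tu_x=-[K(u-w)]_x-\phi_x(u_x),\qquad K=m^2-\nabla^2,\qquad G=K^{-1}.
\end{equation}
The well is centered at $w$. The pinning force $\phi$ is Gaussian and centered, with $\E\,\phi_x(u)\phi_y(u')=\delta_{xy}\Delta(u-u')$. We denote the one-sided derivatives of the correlator by
\begin{equation}
\mu_k=(-1)^k\Delta^{(k)}(0^+),\qquad \sigma=\mu_1,\qquad\kappa=\mu_2,\qquad\omega=\mu_1\mu_3 .
\end{equation}

By statistical translation invariance we may set $w=0$. A configuration $\xi$ is called \emph{blocking} if
\begin{equation}
(K\xi)_x+\phi_x(\xi_x)\ge0\quad\text{for all }x .
\end{equation}
By the no-passing property \cite{middleton}, an interface driven quasi-statically from far behind sits at the least blocking configuration. From now on $u$ denotes this configuration. The threshold force and its generating function are
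\begin{equation}
f=L^{-d}\sum_x\phi_x(u_x),\qquad
W(\lambda)=\ln\E\,e^{\lambda L^df}=L^d\sum_{n\ge1}\frac{C_n\lambda^n}{n!},
\end{equation}
so that $\langle f^n\rangle_c=L^{-(n-1)d}C_n$.

We use the following established results of the FRG. First, the theory is renormalizable to the order considered. The variance $C_2$ equals $\Delta_R(0)$, where $\Delta_R$ is the renormalized correlator \cite{lw07}. At the interface fixed point, for $mL\gg1$,
\begin{equation}\label{zeta}
C_2\propto m^{\eps-2\zeta},\qquad
\zeta=\frac{\eps}{3}+0.0477710\,\eps^2-0.0683544\,\eps^3+O(\eps^4),
\end{equation}
with the coefficients taken from Ref.~\cite{sw}. Second, to one loop \cite{nstl,nf},
\[
\Delta_R=\Delta-\tfrac12\big[(\Delta-\Delta(0))^2\big]''I_1,\qquad
I_1=\int_q\frac1{(q^2+m^2)^2}=\frac{N_dm^{-\eps}}{\eps}.
\]
Two derivatives at $0^+$ give the renormalized curvature. In units where $m=1$ and each loop integral is divided by $N_d$, it reads
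\begin{equation}\label{kren}
\tk=\kappa-\frac{\Omega}{\eps},\qquad\Omega=3\kappa^2+4\omega .
\end{equation}
In these units $\kappa$ carries a factor $m^{-\eps}$ and $\Omega$ a factor $m^{-2\eps}$. Hence $-m\partial_m\tk=\eps\tk-\Omega$, and at a fixed point $\Omega=\eps\tk$ to leading order.

\section{Distribution of threshold forces}\label{s:dist}

\subsection{Exact sum rules}

We start with correlators of the form
\begin{equation}\label{mix}
\Delta(u)=\sum_{a=1}^{a_0}\Delta_a\,e^{-r_a|u|},\qquad \Delta_a>0,\quad r_a>0 .
\end{equation}
Then $\phi_x=\sum_a\phi_{xa}$ is a sum of independent stationary Ornstein--Uhlenbeck processes, and $\mu_k=\sum_a\Delta_ar_a^k$. The restriction (\ref{mix}) is lifted at the end of Section~\ref{s:rec}.

Wick powers are defined by $:\!e^{t\phi_{xa}}\!:\;=e^{t\phi_{xa}-\Delta_at^2/2}$. For a family $\alpha=(\alpha_{xa})$ of nonnegative integers we put
\[
\cM_\alpha(\xi)=e^{\varrho\cdot\xi}\prod_{x,a}:\!\phi_{xa}(\xi_x)^{\alpha_{xa}}\!:\,,\qquad
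\varrho_x=\sum_ar_a\alpha_{xa}.
\]
We now show that on every finite lattice, for every $m>0$ and every strength of the disorder,
\begin{equation}\label{sumrule}
\E\,\cM_\alpha(u)=\delta_{\alpha,0}.
\end{equation}

\emph{Existence and bounds.} For later use we replace $\Delta_a$ by $\hbar\Delta_a$, with $0<\hbar\le1$, and write $\phi_{xa}=\sqrt\hbar\,\hat\phi_{xa}$. The variable
\[
\Theta=\max_{x,a}\,\sup_{s\in\mathbb R}\,\frac{|\hat\phi_{xa}(s)|}{(1+|s|)^{1/3}}
\]
does not depend on $\hbar$. It is the almost surely finite supremum of a Gaussian process, so it has a Gaussian tail \cite{adler}. Let $R_*$ be the positive root of $m^2R=a_0\sqrt\hbar\,\Theta\,(1+R)^{1/3}$.

The flat configuration $\xi\equiv R_*$ is blocking. Conversely, suppose that a blocking $\xi$ has its minimum $-R<0$ at site $x$. Then $(K\xi)_x\le-m^2R$, so $\phi_x(-R)\ge m^2R$, which forces $R\le R_*$. The set of blocking configurations is thus nonempty, closed and bounded below. It is stable under sitewise minima, because $K_{xy}\le0$ for $x\ne y$. It therefore has a least element $u$, and $|u_x|\le R_*$.

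At $u$ all the blocking inequalities are equalities. Otherwise one coordinate could be lowered slightly without violating any of them. We conclude that
\begin{equation}\label{bound}
u=-G\phi(u),\qquad |u_x|+|\phi_{xa}(u_x)|\le c\,\sqrt\hbar\,(1+\Theta)^{3/2},
\end{equation}
with $c$ independent of $\hbar$. In particular all exponential moments are finite.

\emph{Optional stopping.} Let $\mathcal F_\xi$ be generated by the $\phi_{xa}(s)$ with $s\le\xi_x$. For $s'\le s$, the conditional mean of $:\!e^{t\phi_{xa}(s)}\!:$ given the past of $s'$ is $:\!\exp[te^{-r_a(s-s')}\phi_{xa}(s')]\!:$. Hence $e^{kr_as}:\!\phi_{xa}(s)^k\!:$ is a martingale. By independence,
\[
\E[\cM_\alpha(\xi')\,|\,\mathcal F_\xi]=\cM_\alpha(\xi)\quad\text{whenever }\xi\le\xi'.
\]
The event $\{u\le\xi\}$ says that some configuration below $\xi$ is blocking, so it belongs to $\mathcal F_\xi$.

Fix an integer $R$, and denote the flat configuration of height $R$ by the same letter. Let $u^{(p)}$ be $u$ rounded up to the grid of mesh $2^{-p}$. Then $\{u^{(p)}=\xi\}\in\mathcal F_\xi$. Summing the martingale property over the grid points $\xi\le R$ gives
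\[
\E[\cM_\alpha(u^{(p)});\,u\le R]=\E[\cM_\alpha(R);\,u\le R]=\delta_{\alpha,0}-\E[\cM_\alpha(R);\,u\not\le R].
\]
On $\xi\le R$ the function $|\cM_\alpha(\xi)|$ is bounded by a polynomial in $\Theta$, so we may let $p\to\infty$. By the Cauchy--Schwarz inequality and Eq.~(\ref{bound}), the last term is $O[\exp(c_1R-c_2R^{4/3})]$ with $c_2>0$. Letting $R\to\infty$ proves Eq.~(\ref{sumrule}).

\subsection{Perturbation theory to all orders}\label{s:rec}

The joint law of the pinning forces is encoded in the entire function
\begin{equation}
Y(t)=\E\prod_{x,a}:\!e^{t_{xa}\phi_{xa}(u_x)}\!:\,,\qquad
W(\lambda)=\tfrac12L^d\Delta(0)\lambda^2+\ln Y\big|_{t_{xa}=\lambda}.
\end{equation}
We introduce
\begin{equation}
b_k(x)=\sum_a\Delta_ar_a^k\,t_{xa},\qquad g=(K+b_1)^{-1},\qquad J=\det(1+Gb_1),
\end{equation}
where $b_1$ is read as a diagonal matrix. We also need the vector fields
\begin{equation}
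\partial_x=\sum_a\frac{\partial}{\partial t_{xa}},\qquad
D_x=\sum_ar_at_{xa}\frac{\partial}{\partial t_{xa}},\qquad
\cL_x=\sum_yg_{xy}D_y .
\end{equation}
They act by the rules
\begin{equation}\label{rules}
\begin{aligned}
\partial_xb_k(y)&=\delta_{xy}\,\mu_k, &\qquad \partial_xg_{yz}&=-\mu_1\,g_{yx}g_{xz},\\
D_xb_k(y)&=\delta_{xy}\,b_{k+1}(x), &\qquad D_xg_{yz}&=-b_2(x)\,g_{yx}g_{xz}.
\end{aligned}
\end{equation}

Our central result is the following. On every finite lattice, each Taylor coefficient of $Y$ has an asymptotic expansion to all orders as $\hbar\to0$. It is given by $Y\simeq\sum_{\ell\ge1}Y_\ell$, where $Y_1=J$ and
\begin{equation}\label{rec}
Y_\ell=J\sum_{p=1}^{\ell-1}\frac{(-1)^{p-1}}{p!}\sum_{x_1\ldots x_p}
\cL_{x_1}\cdots\cL_{x_p}\Big[J^{-1}\,\partial_{x_1}\cdots\partial_{x_p}Y_{\ell-p}\Big].
\end{equation}
At fixed $b_k$, the term $Y_\ell$ has degree $\ell-1$ in the $\mu_k$. Its coefficient of $t^\alpha$ is thus of order $\hbar^{|\alpha|+\ell-1}$. The proof has two steps.

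\emph{The sum rules fix the expansion.} Let $h_\alpha=\E\prod:\!\hat\phi_{xa}(u_x)^{\alpha_{xa}}\!:$, which is $\alpha!\,\hbar^{-|\alpha|/2}$ times the coefficient of $t^\alpha$ in $Y$. By Eq.~(\ref{bound}), $h_\alpha$ stays bounded as $\hbar\to0$. In Eq.~(\ref{sumrule}) we substitute
\[
\varrho\cdot u=-\sqrt\hbar\,\sum_{x,a}s_x\hat\phi_{xa}(u_x),\qquad s=G\varrho .
\]
We expand the exponential to a finite order $P$ and rewrite the resulting polynomials in Wick powers. Equation~(\ref{bound}) controls the remainder, and we obtain
\[
h_\alpha=\delta_{\alpha,0}+\sum_{p=1}^{P-1}\hbar^{p/2}\sum_{\alpha'}c^{(p)}_{\alpha\alpha'}\,h_{\alpha'}+O(\hbar^{P/2}).
\]
The sums are finite and the coefficients do not depend on $\hbar$. Iterating this relation shows that $h_\alpha$ has an asymptotic series, and that this series is the unique formal solution of the sum rules. It remains to exhibit a formal solution.

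\emph{Solution.} Let $[t^\alpha]$ extract a Taylor coefficient, and let $t-s$ have components $t_{xa}-s_x$. Completing the square in the Wick exponentials turns Eq.~(\ref{sumrule}) into
\begin{equation}\label{abel}
[t^\alpha]\;e^{-s\cdot b_0}\,Y(t-s)=\delta_{\alpha,0}.
\end{equation}
We have dropped a factor $e^{\Delta(0)\,s\cdot s/2}$, which never vanishes and equals one for $\alpha=0$.

The Lagrange--Good formula \cite{good} states that for formal series $\Phi(t)$ and $e_i(t)$ with $e_i(0)\ne0$,
\[
\sum_\alpha X^\alpha\,[t^\alpha]\Big\{\Phi\prod_ie_i^{\alpha_i}\Big\}
=\frac{\Phi(t)}{\det(\delta_{ij}-t_i\,\partial\ln e_i/\partial t_j)},\qquad X_i=\frac{t_i}{e_i(t)} .
\]
We apply it with $i=(x,a)$ and $e_{xa}=\exp[-r_a(Gb_0)_x]$, for which $\prod_ie_i^{\alpha_i}=e^{-s\cdot b_0}$. The matrix in the denominator is $\delta_{xy}\delta_{ac}+t_{xa}r_aG_{xy}\Delta_c$. By the identity $\det(1+AB)=\det(1+BA)$, its determinant is $J$.

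Next, $D_y\ln X_{za}=r_a(1+Gb_1)_{zy}$. Since $(1+Gb_1)g=G$, this gives
\[
\cL_x\ln X_{za}=r_aG_{zx},\qquad\text{that is,}\qquad \cL_xX^\alpha=s_xX^\alpha .
\]
The $\cL_x$ therefore commute, and each one inserts a factor $s_x$ under the sum over $\alpha$. We expand $Y(t-s)$ in powers of $s$, multiply Eq.~(\ref{abel}) by $X^\alpha$ and sum. The sum rules become equivalent to the single equation
\begin{equation}
\sum_{p\ge0}\frac{(-1)^p}{p!}\sum_{x_1\ldots x_p}
\cL_{x_1}\cdots\cL_{x_p}\Big[J^{-1}\,\partial_{x_1}\cdots\partial_{x_p}Y\Big]=1 .
\end{equation}
By Eq.~(\ref{rules}), each $\partial_x$ raises the degree in $\mu$ by one, while $\cL_x$ preserves it. Sorting by degree gives Eq.~(\ref{rec}) and completes the proof.

For a general correlator with a cusp, each order of quasi-static perturbation theory is a polynomial in finitely many $\mu_k$, with coefficients independent of $\Delta$ \cite{lwc}. The correlators (\ref{mix}) fill an open set in any such space of derivatives, since the Vandermonde matrix $r_a^k$ is invertible for distinct rates. They therefore determine these polynomials. Thus Eqs.~(\ref{rules}) and (\ref{rec}), evaluated at the end at $b_k=\mu_k\lambda$, give the loop expansion for every $\Delta$.

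Two properties follow to all orders. Only static propagators occur; the cancellation of dynamical denominators had been observed up to three loops in Ref.~\cite{sw}. Also, apart from the constant factor $1/\det K$ in $J$, the mass enters $Y$ only through $K+b_1$.

\subsection{Two and three loops}

We write $\ln Y=W_1+W_2+W_3+\cdots$, where the index counts loops. The term $W_1=\ln J$ is the result of Ref.~\cite{flw}. With $A_x=\partial_x\ln J=\mu_1g_{xx}$, the next order is
\begin{equation}\label{W2}
W_2=\frac{Y_2}{J}=\sum_x\cL_xA_x=-\mu_1\sum_{xy}g_{xy}^3\,b_2(y).
\end{equation}
At third order,
\[
\frac{Y_3}{J}=\sum_x\cL_x\big[A_xW_2+\partial_xW_2\big]-\frac12\sum_{xy}\cL_x\cL_y\big[A_xA_y+\partial_xA_y\big].
\]
Since the $\cL_x$ commute, the terms containing an undifferentiated $A_x$ cancel. For $W_3=Y_3/J-W_2^2/2$ we are left with
\[
W_3=\sum_x\cL_x\Big[\partial_xW_2-\frac12\sum_y\cL_y\partial_xA_y\Big]-\frac12\sum_{xz}(\cL_zA_x)(\cL_xA_z).
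\]
Put $\Xi_x=\sum_{zv}g_{zv}^2\,g_{xz}g_{xv}\,b_2(v)$. The rules (\ref{rules}) give
\[
\partial_xW_2=-\mu_1\mu_2\sum_zg_{xz}^3+3\mu_1^2\,\Xi_x,\qquad
\sum_y\cL_y\partial_xA_y=2\mu_1^2\,\Xi_x,\qquad
\cL_zA_x=-\mu_1\sum_yg_{xy}^2g_{yz}\,b_2(y).
\]
Applying the last $\cL_x$, we find
\begin{align}
W_3={}&\sum_{xyz}g_{xy}^2g_{xz}^2g_{yz}\,\big[3\mu_1\mu_2\,b_2(y)+2\mu_1^2\,b_3(x)\big]\nonumber\\
&-\mu_1^2\sum_{xyzv}b_2(y)b_2(v)\Big[4\,g_{xy}g_{xz}g_{xv}g_{yz}g_{yv}g_{zv}
+g_{xy}^2g_{zv}^2\Big(\tfrac52\,g_{yz}g_{xv}+2\,g_{xz}g_{yv}\Big)\Big].
\end{align}

For a uniform source we set $b=\sigma\lambda$. The propagator becomes $g_q=1/(q^2+M^2)$, with $M^2=m^2+b$, and
\begin{equation}\label{Wunif}
\frac{W}{L^d}=\frac{\Delta(0)\lambda^2}{2}+\int_q\ln\Big(1+\frac{b}{q^2+m^2}\Big)
-\kappa b\,I_{ss}+(3\kappa^2+2\omega)\,b\,I_r-\kappa^2b^2\Big(4I_t+\frac92I_j\Big)+\cdots .
\end{equation}
In terms of the bubble $I_1(p)=\int_qg_qg_{p+q}$, the integrals are
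\[
I_{ss}=\int_pg_pI_1(p),\qquad I_r=\int_pg_pI_1(p)^2,\qquad I_j=\int_pg_p^2I_1(p)^2,
\]
and $I_t$ is the tetrahedral vacuum graph. All four are taken at mass $M$. On a torus, $\int_q$ stands for $L^{-d}\sum_q$.

The term linear in $\lambda$ is
\[
C_1=\sigma\Big[\int_qG_q-\kappa I_{ss}+(3\kappa^2+2\omega)I_r\Big].
\]
Up to the overall sign convention, this is the three-loop critical force that Ref.~\cite{sw} obtained from dynamical diagrams [Eqs.~(73), (85) and (88) there].

\subsection{Renormalization}

We now take $mL\gg1$ and use dimensional regularization, in the units of Eq.~(\ref{kren}). The integrals are then powers of $M^2=1+b$:
\[
I_{ss}\propto M^{2-2\eps},\qquad I_r\propto M^{2-3\eps},\qquad I_t,\;I_j\propto M^{-3\eps}.
\]
We need three combinations at $M=1$, whose values follow from the Appendix:
\begin{align}
I_A&=-\tfrac13\partial_{M^2}I_{ss}=\frac1{2\eps^2}+\frac1{4\eps}+\frac{1-4\cC}{8}+O(\eps),\nonumber\\
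\mathcal R&=-\partial_{M^2}I_r=\frac1{\eps^3}+\frac4{3\eps^2}+\frac{\frac43-3\cC}{\eps}+O(1),\label{ints}\\
\mathcal Q&=4I_t+\tfrac92I_j=\frac3{2\eps^3}+\frac3{2\eps^2}+\frac{\frac34-\frac92\cC+2\zeta_{\rm R}(3)}{\eps}+O(1).\nonumber
\end{align}
Differentiating Eq.~(\ref{Wunif}) $n\ge3$ times at $b=0$ gives
\begin{equation}\label{Bn}
C_n=\tfrac12(-1)^{n-1}(n-3)!\,\sigma^nB_n,\qquad
B_n=\Pi_1-6n\kappa\,\eps I_A\,\Pi_2+3n\big[(3\kappa^2+2\omega)\,\eps\mathcal R+(n-1)\kappa^2\eps\mathcal Q\big]\Pi_3,
\end{equation}
where $\Pi_\ell=\prod_{j=1}^{n-3}[1+\ell\eps/(2j)]$.

For $n=2$ we have
\[
C_2=\Delta(0)-\sigma^2\big[I_1-6\kappa I_A+2(3\kappa^2+2\omega)\mathcal R+2\kappa^2\mathcal Q\big].
\]
Its $\ell$-loop term scales as $m^{-\ell\eps}$. Therefore $m\partial_mC_2=\sigma^2B_2$, where $B_2$ is given by Eq.~(\ref{Bn}) with $n=2$ and all $\Pi_\ell=1$. We use this to define a renormalized cusp amplitude $\bar\sigma$. With units restored,
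\begin{equation}\label{sbar}
\bar\sigma^2=\sigma^2B_2,\qquad
N_d\,m^{-\eps}\,\bar\sigma^2=m\partial_mC_2=(\eps-2\zeta)\,C_2,\qquad \bar\sigma\propto m^{\eps-\zeta},
\end{equation}
where the last two relations use Eq.~(\ref{zeta}). Expressing $C_n$ through $\bar\sigma$ leaves only the ratio $B_n/B_2^{n/2}$ to be computed.

Let $H=\sum_{j=1}^{n-3}j^{-1}$ and $H'=\sum_{j=1}^{n-3}j^{-2}$, so that $\ln\Pi_\ell=\ell\eps H/2-\ell^2\eps^2H'/8+\cdots$. Counting $\omega$ as second order, the logarithm of Eq.~(\ref{Bn}) takes the form
\begin{gather*}
\ln B_n=\ln\Pi_1+nU+n^2V,\\
U=-\kappa\Lambda_1+\Lambda_2\,\frac{\Pi_3}{\Pi_1},\qquad
V=\kappa^2\Big[3\eps\mathcal Q\,\frac{\Pi_3}{\Pi_1}-\frac{\Lambda_1^2}{2}\Big].
\end{gather*}
The ingredients are
\begin{align*}
\Lambda_1&=6\eps I_A\frac{\Pi_2}{\Pi_1}=\frac3\eps+\frac32(1+H)+\frac{3\eps}{8}\big(2-8\cC+2H+H^2-3H'\big)+\cdots,\\
\Lambda_2&=3(3\kappa^2+2\omega)\,\eps\mathcal R-3\kappa^2\eps\mathcal Q=\frac{3\Omega}{2\eps^2}+\frac{2\Omega+\frac32\kappa^2}{\eps}+\cdots,\\
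\frac{\Pi_3}{\Pi_1}&=1+\eps H+\eps^2\big(\tfrac12H^2-H'\big)+\cdots .
\end{align*}
We denote by $U_0$ and $V_0$ the values at $H=H'=0$, so that $\ln B_2=2U_0+4V_0$. Substituting $\kappa=\tk+\Omega/\eps$, we obtain
\begin{align}
V&=\tk^2\big(v-\tfrac98H'\big),\qquad v=6\zeta_{\rm R}(3)-\tfrac98-\tfrac92\,\cC=3.45045\ldots,\label{V}\\
U-U_0&=-\tfrac32\tk H-\tfrac38(\eps\tk+\Omega)\big(2H+H^2-3H'\big)+\tfrac32\Omega\big(\tfrac12H^2-H'\big)+\big(2\Omega+\tfrac32\tk^2\big)H .\label{U}
\end{align}
All poles have cancelled, for every $n$. At the fixed point the neglected terms are $O(\eps^3)$.

The coupling $\tk$ is related to $\zeta$ through Eq.~(\ref{sbar}). We have $\ln\bar\sigma=\ln\sigma+U_0+2V_0$. The operator $-m\partial_m$ multiplies the first-order bare terms by $\eps$ and the second-order ones by $2\eps$, so
\[
\zeta-\eps=-m\partial_m\ln\bar\sigma=-3\tk-\tfrac32(\eps\tk+\Omega)+4\Omega+3\tk^2 .
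\]
At the fixed point $\Omega=\eps\tk$, and this relation and Eq.~(\ref{U}) reduce to
\begin{equation}\label{fp}
\eps-\zeta=3\tk-\eps\tk-3\tk^2,\qquad U-U_0=-\tfrac12(\eps-\zeta)H+\tfrac34\eps\tk H' .
\end{equation}

Now set $a_n=[\eps-n(\eps-\zeta)]/2$, which equals $(\eps-3n\tk)/2$ to leading order. Collecting the terms, we find
\[
\ln\frac{B_n}{B_2^{n/2}}=\ln\Pi_1+n(U-U_0)+n^2V-2nV_0
=a_nH-\tfrac12a_n^2H'+n(n-2)\,v\,\tk^2+O(\eps^3).
\]
The first two terms on the right are the expansion of $\ln\prod_{j=1}^{n-3}(1+a_n/j)$. Hence
\begin{equation}\label{Cn}
C_n=\tfrac12(-1)^{n-1}N_d\,\bar\sigma^n\,m^{d-2n}\prod_{j=1}^{n-3}(j+a_n)\,\Big[1+n(n-2)\,v\,\tk^2+O(\eps^3)\Big].
\end{equation}
For interfaces, Eq.~(\ref{fp}) gives $\tk=2\eps/9+O(\eps^2)$, so $v\tk^2=\chi\eps^2$. Eliminating $\bar\sigma$ with Eq.~(\ref{sbar}) yields Eq.~(\ref{main}). With the series (\ref{zeta}), the skewness and the excess kurtosis are
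\begin{align}
\gamma_3&=\frac{(\eps/3)^{3/2}}{2\sqrt{\cN}}\,\big[1-0.4299\,\eps+1.1572\,\eps^2+O(\eps^3)\big],\\
\gamma_4&=-\frac{(\eps/3)^{2}}{2\,\cN}\,\big[1-1.4066\,\eps+2.8388\,\eps^2+O(\eps^3)\big].
\end{align}

The case $n=2$ provides an independent test, which involves all the integrals (\ref{ints}). The two-loop correlator of Ref.~\cite{lwc} has the slope
\[
|\Delta_R'(0^+)|=\sigma\big[1-3\kappa I_1+(3\kappa^2+2\omega)(4I_A+I_1^2)\big].
\]
Dividing $\sigma^2B_2$ by its square gives
\[
\frac{\bar\sigma^2}{\Delta_R'(0^+)^2}=1-3\tk-\tfrac32(1-4\cC)\,\eps\tk+\big[12\zeta_{\rm R}(3)+12-15\cC\big]\tk^2+(8-4\cC)\,\tilde\omega ,
\]
where $\tilde\omega$ is the renormalized $\omega$. This agrees term by term with the three-loop $\beta$-function of Ref.~\cite{sw} [Eq.~(36) there] at zero argument.

\subsection{Generating function and tail}

The cumulants (\ref{Cn}) can be summed. Define a $\lambda$-dependent mass by
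\begin{equation}\label{mlam}
m_\lambda^2=m^2+\lambda\,\bar\sigma(m_\lambda).
\end{equation}
With $\tau=m_\lambda^2/m^2$ and $\hat\lambda=\lambda\bar\sigma(m)/m^2$, this reads $\tau=1+\hat\lambda\,\tau^{(\eps-\zeta)/2}$. Lagrange inversion gives, for $n\ge3$,
\[
\frac{d^{\,n-2}}{d\hat\lambda^{\,n-2}}\,\tau^{(\eps-2\zeta)/2}\Big|_{\hat\lambda=0}
=\frac{\eps-2\zeta}{2}\,\frac{d^{\,n-3}}{d\tau^{\,n-3}}\,\tau^{-1-a_n}\Big|_{\tau=1}
=\frac{\eps-2\zeta}{2}\,(-1)^{n-1}\prod_{j=1}^{n-3}(j+a_n).
\]
On $W''$ the factor $n-2$ acts as $\lambda\partial_\lambda$. Comparison with Eqs.~(\ref{sbar}) and (\ref{Cn}) therefore shows that, to three loops,
\begin{equation}\label{Wren}
L^{-d}\,W''(\lambda)=\Big[1+\chi\,\eps^2\,\lambda\partial_\lambda(\lambda\partial_\lambda+2)\Big]\,C_2(m_\lambda).
\end{equation}
Through two loops the bracket equals one. Biasing the ensemble by $e^{\lambda L^df}$ then changes the variance in the same way as changing the mass to $m_\lambda$.

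The limit $\lambda\to+\infty$ is controlled by the $\eps$ expansion. By Eq.~(\ref{rec}), the loop corrections to $W''$ are powers of $M$ times polynomials in $b/M^2$, and this ratio stays in $[0,1)$. After renormalization at the scale $M$, they have a limit as $m\to0$ at fixed $\lambda>0$. Scaling then forces a pure power of $\lambda$, whose amplitude can be read from Eq.~(\ref{Wren}):
\[
W''\simeq L^dC_2\,\hat\lambda^{\rho}\,[1+O(\eps^3)],\qquad \rho=\frac{\eps-2\zeta}{d-2+\zeta}.
\]
We integrate twice and take the Legendre transform. For $L\to\infty$ and $\delta f=f-\langle f\rangle\gg f_m$, within the scaling regime, this gives
\begin{equation}\label{tail}
-\ln P(f)\simeq\frac{d-2+\zeta}{d\,(\eps-2\zeta)}\;\cN\,
\Big[\frac{2-\zeta}{d-2+\zeta}\,\frac{\delta f}{f_m}\Big]^{d\nu}\,[1+O(\eps^3)],\qquad
f_m^2=\frac{N_d\,m^d\,C_2}{\eps-2\zeta},
\end{equation}
with $\nu=1/(2-\zeta)$. The exponent $d\nu$ is the one expected from counting correlation volumes. Equation~(\ref{tail}) also fixes the amplitude in terms of the variance. As it should be, the right-hand side is independent of $m$.

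\subsection{Fixed center of mass}

The ensemble of Ref.~\cite{flw} is defined by using, in all diagrams, the propagator $G_q=1/q^2$ with $q=2\pi\mathbf k/L$ and $\mathbf k\in\mathbb Z^d\setminus\{0\}$. We adopt the same prescription in Eq.~(\ref{W2}). Let
\[
S_n=\int_qG_q^n,\qquad I_{ijl}=\int_{p,q}G_p^i\,G_q^j\,G_{p+q}^l .
\]
Expanding $g_q=G_q/(1+bG_q)$ gives, to two loops,
\begin{equation}\label{Cfs}
C_n=\delta_{n2}\,\Delta(0)+(-1)^{n-1}(n-1)!\,\sigma^n\Big[S_n-n\kappa\sum_{i+j+l=n+2}I_{ijl}\Big],\qquad i,j,l\ge1 .
\end{equation}

At the fixed point $C_2\propto L^{2\zeta-\eps}$. We apply $L\partial_L$ to Eq.~(\ref{Cfs}) with $n=2$ and use Eq.~(\ref{I211}) of the Appendix:
\[
(\eps-2\zeta)\,C_2=\eps\,\sigma^2\big(S_2-12\kappa I_{211}\big)=\eps S_2\,\sigma^2\big(1-6\kappa S_2-3\tk\big).
\]
We use this to eliminate $\sigma$. The bracket in Eq.~(\ref{Cfs}) is replaced by
\[
\big(1+\tfrac32n\tk\big)S_n-n\kappa\Big(\sum I_{ijl}-3S_2S_n\Big).
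\]
For $n\ge3$ the only divergent terms of the sum are the three copies of $I_{n11}$, and the subtraction makes them finite. They can thus be evaluated in $d=4$, where $\kappa=8\pi^2\tk$ and $\tk=2\eps/9$. The result is
\begin{equation}\label{fs}
\gamma_n=(-1)^{n-1}(n-1)!\,\Big[\frac{\eps-2\zeta}{\eps Z_2}\Big]^{n/2}
\Big[\Big(1+\frac{n\eps}{3}\Big)Z_n-\frac{n\eps}{9\pi^2}\,\mathcal U_n+O(\eps^2)\Big].
\end{equation}
Here $Z_n=\sum_{\mathbf k\ne0}|\mathbf k|^{-2n}$ is continued in $d$ through
\[
Z_n=\frac1{\Gamma(n)}\int_0^\infty dt\,t^{n-1}\Big[\Big(\sum_{j\in\mathbb Z}e^{-tj^2}\Big)^d-1\Big],
\]
and $\mathcal U_n$ is a convergent sum over $\mathbb Z^4$,
\begin{equation}\label{Un}
\mathcal U_n=3\sum_{\mathbf k}\frac1{|\mathbf k|^{2n}}\sum_{\mathbf p}\Big[\frac1{|\mathbf p|^2|\mathbf k+\mathbf p|^2}-\frac1{|\mathbf p|^4}\Big]
+{\sum_{i+j+l=n+2}}'\;\sum_{\mathbf k,\mathbf p}\frac1{|\mathbf k|^{2i}\,|\mathbf p|^{2j}\,|\mathbf k+\mathbf p|^{2l}} .
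\end{equation}
Fractions with a vanishing denominator are omitted. The prime excludes the triples in which two indices equal one.

Since $\eps Z_2\to2\pi^2$, the leading order of Eq.~(\ref{fs}) is the result of Ref.~\cite{flw}. The partial improvement proposed there multiplies each vertex by $1-2\kappa[I_1(q)-I_1(0)]$. It produces the first term of Eq.~(\ref{Un}) with coefficient $2$ instead of $3$, and it does not produce the second term. The complete coefficient corresponds to the exponent $3\tk=\eps-\zeta+O(\eps^2)$, in place of $\psi=2\tk$. No exponent other than $\zeta$ is needed to describe the distribution.

\section{Periodic systems}\label{s:per}

For periodic disorder $\zeta=0$, and $C_2$ contains a non-universal constant in addition to a term proportional to $m^\eps$ \cite{nf,lwc}. This constant drops out of $m\partial_mC_2$. The derivation of Eq.~(\ref{Cn}) therefore applies unchanged, provided that $\bar\sigma$ is defined by $N_dm^{-\eps}\bar\sigma^2=m\partial_mC_2$.

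Equation~(\ref{fp}) now gives $\tk=\eps/3+2\eps^2/9$, the known curvature of the periodic fixed point \cite{lwc}. For $n\ge3$ we obtain
\begin{equation}
C_n=\tfrac12(-1)^{n-1}N_d\,\bar\sigma^n\,m^{d-2n}\prod_{j=1}^{n-3}\Big[j-\frac{(n-1)\eps}{2}\Big]
\Big[1+\frac v9\,n(n-2)\,\eps^2+O(\eps^3)\Big].
\end{equation}
These cumulants are universal when measured in units of $\bar\sigma$. They are not universal in units of the full variance, which is dominated by the constant.

\section{Discussion}\label{s:disc}

We have obtained the distribution of threshold forces to all orders as a recursion, and explicitly to three loops. The results have different status. The sum rules (\ref{sumrule}) and the expansion (\ref{rec}) are proved for the correlators (\ref{mix}) on any finite lattice. The error bounds in that proof are not uniform in $L$ and $m$. The universal results (\ref{main}), (\ref{Wren}) and (\ref{tail}) are field-theoretic. They rest on the usual renormalizability of the FRG and on its fixed point. The first of these is tested here by the cancellation of poles for all $n$.

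Equation~(\ref{fs}) relies in addition on the prescription of Ref.~\cite{flw}. Removing the uniform mode destroys the sign structure of $K$ on which the no-passing property depends, so our proof does not cover that ensemble directly. The parabolic well has no such difficulty, and it is the better setting for a numerical test. There Eq.~(\ref{main}) has no adjustable parameter. The sum rules can be tested at any disorder strength. For a single exponential correlator, the simplest one reads $\E[e^{r(u_x-w)}\phi_x(u_x)]=0$.

Several questions remain open. The three-loop coefficients are large, as are those of $\zeta$, so estimates in low dimension will require a resummation. For negative $\lambda$ the ratio $b/M^2$ is unbounded, and we make no claim about the far left tail. Nor have we treated the maximum over the center of mass that defines the critical force on a cylinder \cite{bolech}. Finally, the interface states at two positions of the well are ordered stopping points. Extending the sum rules to this pair could give the function $\Delta_R(u)$ itself without dynamical diagrams.

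\appendix

\section{Loop integrals}

We set $M=1$ and divide each loop by $N_d$. From Eqs.~(87) and (89) of Ref.~\cite{sw}, where $\cC$ is called $C_3$,
\begin{equation}
I_{ss}=-\frac3{2\eps^2}-\frac9{4\eps}-\frac{3(7-4\cC)}8+O(\eps),\qquad
I_r=-\frac1{\eps^3}-\frac{17}{6\eps^2}+\frac{36\cC-67}{12\eps}+O(1).
\end{equation}
The first two lines of Eq.~(\ref{ints}) follow from $I_A=-\frac13(1-\eps)I_{ss}$ and $\mathcal R=-(1-\frac32\eps)I_r$. The tetrahedron has no subdivergence, and its standard value is $I_t=\zeta_{\rm R}(3)/(2\eps)+O(1)$ \cite{kleinert}.

To compute $I_j$, write $I_1(p)=I_1+\hat I(p)$, where $\hat I(p)$ is finite as $\eps\to0$. Since $I_A=\int_pg_p^2I_1(p)$,
\[
I_j=2I_1I_A-I_1^3+\int_pg_p^2\,\hat I(p)^2 .
\]
The poles of the last integral come only from large $p$. There $\hat I(p)\simeq(\mathcal B\,p^{-\eps}-1)/\eps$, and the radial measure is $\mathcal A\,p^{3-\eps}dp$, with
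\begin{align*}
\mathcal A&=\frac1{\Gamma(2-\frac\eps2)\,\Gamma(1+\frac\eps2)}=1+\frac\eps2+\Big(\frac14-\frac{\pi^2}{24}\Big)\eps^2+\cdots,\\
\mathcal B&=\frac{\Gamma(1-\frac\eps2)^2}{\Gamma(2-\eps)}=1+\eps+\Big(1-\frac{\pi^2}{24}\Big)\eps^2+\cdots .
\end{align*}
Integrating over $p>1$ gives the poles
\[
\frac{\mathcal A}{\eps^3}\Big(\frac{\mathcal B^2}3-\mathcal B+1\Big)=\frac1{3\eps^3}-\frac1{6\eps^2}-\frac1{12\eps}+O(1).
\]
Therefore
\begin{equation}
I_j=\frac1{3\eps^3}+\frac1{3\eps^2}+\frac{\frac16-\cC}{\eps}+O(1),
\end{equation}
which gives the third line of Eq.~(\ref{ints}).

The same argument applies to the massless torus. Set $L=1$ and write $S_2=1/\eps+s_0+O(\eps)$. The poles of $I_{211}-S_2^2=\int_pG_p^2\,[I_1(p)-S_2]$ again come from large $p$. They are those of $\mathcal A\,[\mathcal B/(2\eps^2)-S_2/\eps]$. Hence
\begin{equation}\label{I211}
I_{211}=\frac1{2\eps^2}+\frac{s_0+\frac14}{\eps}+O(1)=\frac{S_2^2}{2}+\frac{(\eps S_2)^2}{4\eps}+O(1).
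\end{equation}

\begin{thebibliography}{99}
\bibitem{review} K.~J. Wiese, Rep. Prog. Phys. \textbf{85}, 086502 (2022).
\bibitem{nstl} T. Nattermann, S. Stepanow, L.-H. Tang, and H. Leschhorn, J. Phys. II (France) \textbf{2}, 1483 (1992).
\bibitem{nf} O. Narayan and D.~S. Fisher, Phys. Rev. B \textbf{48}, 7030 (1993).
\bibitem{lwc} P. Chauve, P. Le Doussal, and K.~J. Wiese, Phys. Rev. Lett. \textbf{86}, 1785 (2001); P. Le Doussal, K.~J. Wiese, and P. Chauve, Phys. Rev. B \textbf{66}, 174201 (2002).
\bibitem{sw} M.~N. Semeikin and K.~J. Wiese, \emph{Roughness and critical force for depinning at 3-loop order}, arXiv:2310.12801.
\bibitem{bolech} C.~J. Bolech and A. Rosso, Phys. Rev. Lett. \textbf{93}, 125701 (2004).
\bibitem{kolton} A.~B. Kolton, S. Bustingorry, E.~E. Ferrero, and A. Rosso, arXiv:1308.4329.
\bibitem{flw} A.~A. Fedorenko, P. Le Doussal, and K.~J. Wiese, \emph{Universal distribution of threshold forces at the depinning transition}, arXiv:cond-mat/0607229.
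\bibitem{lw03} P. Le Doussal and K.~J. Wiese, arXiv:cond-mat/0301465.
\bibitem{lw07} P. Le Doussal and K.~J. Wiese, arXiv:cond-mat/0610525.
\bibitem{rlw} A. Rosso, P. Le Doussal, and K.~J. Wiese, arXiv:cond-mat/0610821.
\bibitem{lw09} P. Le Doussal and K.~J. Wiese, arXiv:0808.3217.
\bibitem{shepp} L.~A. Shepp, Ann. Math. Statist. \textbf{38}, 1912 (1967).
\bibitem{kurtz} T.~G. Kurtz, Ann. Probab. \textbf{8}, 675 (1980).
\bibitem{ball} F. Ball, Adv. Appl. Probab. \textbf{18}, 289 (1986).
\bibitem{picard} P. Picard and C. Lef\`evre, Adv. Appl. Probab. \textbf{22}, 269 (1990).
\bibitem{chaumont} L. Chaumont and R. Liu, arXiv:1302.0195; L. Chaumont and M. Marolleau, arXiv:1912.10474.
\bibitem{thiery} T. Thiery, P. Le Doussal, and K.~J. Wiese, arXiv:1504.05342.
\bibitem{middleton} A.~A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\bibitem{adler} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry} (Springer, New York, 2007), Theorem 2.1.1.
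\bibitem{good} I.~J. Good, Proc. Cambridge Philos. Soc. \textbf{56}, 367 (1960).
\bibitem{kleinert} H. Kleinert and V. Schulte-Frohlinde, \emph{Critical Properties of $\phi^4$-Theories} (World Scientific, Singapore, 2001).
\end{thebibliography}

\end{document}
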